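\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^d_+}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nv}{\bm{n}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The damped plate equation by factorisation]{A factorisation proof of
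higher-order regularity for the damped plate equation on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denk and Roodenburg on the structurally
damped plate equation with inhomogeneous clamped boundary conditions in
power-weighted Sobolev spaces. It covers the half-space and bounded
$C^{1,\kappa}$-domains, with the full range of parameters. On the half-space,
a Wiener--Hopf factorisation gives a formula for the solution. Hardy's
inequality and the scalar Marcinkiewicz theorem estimate it in every order of
smoothness at once. The boundary data are extended by mollification. The proof
uses no $R$-boundedness, functional calculus, interpolation spaces or
anisotropic trace theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the clamped plate with structural damping,
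\begin{equation}\label{eq:plate}
\left\{\begin{aligned}
&\pa_t^2u-\rho\Delta\pa_tu+\Delta^2u=f &&\text{in }(0,T)\times\OO,\\
&u=g_0,\quad \pa_{\nv}u=g_1 &&\text{on }(0,T)\times\pa\OO,\\
&u|_{t=0}=(\pa_tu)|_{t=0}=0 &&\text{in }\OO,
\end{aligned}\right.
\end{equation}
where $\rho>0$, $T\in(0,\infty]$, the domain $\OO\subseteq\R^d$ is bounded or a
half-space, and $\nv$ is its inner unit normal.

Structural damping makes the plate equation parabolic, see \cite{CT89} for the
Hilbert space theory and \cite{DS15} for the $L^p$-theory on $C^4$-domains.
For second-order equations it is known that the weights
$w_\beta=\operatorname{dist}(\cdot,\pa\OO)^\beta$ allow high Sobolev regularity
without a smooth boundary, see \cite{KK04,Kr99,LLRV24,LLRV25,LV20}. Denk and
Roodenburg \cite{DR26} obtained the following result of this kind for
\eqref{eq:plate}.

\begin{theorem}[{\cite[Theorem 1.1]{DR26}}]\label{thm:intro}
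Let $p,q\in(1,\infty)$, $\kappa\in(0,1)$, $\gamma\in((1-\kappa)p-1,p-1)$, let
$k\ge2$ be an integer and let $\OO$ be a bounded $C^{1,\kappa}$-domain. For
$j\in\{0,1\}$ put $s_j=2-j-\frac{\gamma+1}{p}$ and assume $s_j/2\ne1/q$. Let
$f\in L^q(\R_+;W^{k-2,p}(\OO,w_{\gamma+kp}))$ and
\[
g_j\in F^{s_j/2}_{q,p}(\R_+;L^p(\pa\OO))\cap L^q(\R_+;B^{s_j}_{p,p}(\pa\OO)),
\qquad g_j|_{t=0}=0\ \text{ if }s_j/2>1/q.
\]
Then \eqref{eq:plate} with $T=\infty$ has exactly one solution in
\[
W^{2,q}(\R_+;W^{k-2,p}(\OO,w_{\gamma+kp}))\cap
L^q(\R_+;W^{k+2,p}(\OO,w_{\gamma+kp})),
\]
and the solution map is continuous.
\end{theorem}

We prove the general form of this result, \cite[Theorem 6.3]{DR26}, which also
includes temporal weights, finite time intervals and the half-space. It is
Theorem~\ref{thm:main} below.

The proof in \cite{DR26}, which is the only one we know of, passes to a
first-order system. The $R$-sectoriality result of \cite{DS15} is extended to
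Muckenhoupt weights, extrapolated to negative smoothness with the help of the
$H^\infty$-calculus of $\Delta^2$, and lifted by induction on $k$. The
localisation uses complex interpolation with boundary conditions. The case
$T=\infty$ uses elliptic regularity on Lipschitz domains and consistency of
resolvents. The boundary data are handled by the trace theory of \cite{DR25}.

We work with the scalar equation and need none of these results. The argument
has four parts.
\begin{enumerate}[(i)]
\item \emph{A formula on the half-space.} The shifted operator is a product
$P_-P_+$, where $P_\pm^{-1}$ preserves supports in $\{\pm x_1\ge0\}$. The
solution with zero boundary data is
\[
u=P_+^{-1}\one_{\{x_1>0\}}P_-^{-1}f.
\]
Each $P_\pm^{-1}$ is a product of two operators $R=(a\pm\pa_1)^{-1}$, and the
identity $x_1R=Rx_1\pm R^2$ gives the weighted estimates for all $k$.
\item \emph{One flattening map.} We mollify tubular coordinates. The resulting
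map perturbs the operator only slightly, and it turns $\pa_{\nv}$ into exactly
$\pa_1$.
\item \emph{An index argument for $T=\infty$.} The stationary problem has index
zero for all $p$ and $\gamma$. So the energy identity is needed only for
$\gamma=0$ and large $p$, where it is immediate.
\item \emph{An explicit extension.} Averaging the boundary data over backward
parabolic cylinders gives a function in the solution space with zero initial
values.
\end{enumerate}

These devices have classical sources. The formula in (i) is the Wiener--Hopf
method of Vishik and Eskin \cite{Es81}, see \cite{Gru15} for its use in $L^p$.
The splitting into two heat operators appears in \cite{DS15}, and commuting
with $x_1$ to trade weight for smoothness is used in
\cite{Kr99,LV20,LLRV24,DR26}. The map in (ii) is a variant of the
Dahlberg--Kenig--Stein pullback, cf.\ \cite{KK04,LLRV25}, and it is used for
perturbation as in \cite{DR26}. The energy argument in (iii) is that of
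\cite{DS15,DR26}. The extension in (iv) is a parabolic version of those of
Gagliardo \cite{Ga57} and Uspenskii \cite{Us61}. The data spaces go back to
\cite{We02,DHP07}, and Lemma~\ref{lem:zero} follows an idea of Grisvard
\cite{Gri63}. What we add is the observation that the factorisation fits the
weights $w_{\gamma+kp}$, and the short route from there to the theorem. We do
not reprove the $R$-sectoriality of the system or the continuity of the trace
operator, which are separate results of \cite{DR26,DR25}.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the results we quote and constructs the
flattening map. Section~\ref{sec:spaces} sets up the function spaces.
Sections~\ref{sec:half} and~\ref{sec:dom} invert the plate operator on the
half-space and on bounded domains. Section~\ref{sec:MR} adds the boundary data
and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

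\subsection{Notation}
Throughout, $p,q\in(1,\infty)$, $\gamma\in(-1,p-1)$, $\mu\in(-1,q-1)$,
$\rho>0$, and $k\ge2$ is an integer. We write $x=(x_1,\tilde x)$,
$\Rp=\{x_1>0\}$, $\delta=\operatorname{dist}(\cdot,\pa\OO)$,
$w_\beta=\delta^\beta$ and $v_\mu(t)=|t|^\mu$. The space $W^{m,p}(\OO,w_\beta)$
consists of the functions whose derivatives of order at most $m$ lie in
$L^p(\OO,w_\beta\dd x)$. The symbols $\nabla$ and $\pa^\alpha$ denote spatial
derivatives. Implicit constants may depend on the parameters above and on the
domain, but not on $\lambda$ or $T$ unless we say so.

The Hardy--Littlewood maximal operator $\mathcal M$ in the variable $t$ is
bounded on $L^q(\R,v_\mu)$. It dominates convolution with any kernel that has
an even integrable majorant which decreases in $|t|$.

\subsection{Classical estimates}
Besides textbook functional analysis, we quote the following three results.
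Here $Y$ is a Banach space.

\begin{lemma}[Hardy's inequality, see \cite{Ku85}]\label{lem:hardy}
Let $r\in(1,\infty)$, $\beta\ne r-1$ and $u'\in L^r(\R_+,x^\beta;Y)$. Put
$c=u(0+)$ if $\beta<r-1$ and $c=u(\infty)$ if $\beta>r-1$. This limit exists,
and
\[
\|x^{-1}(u-c)\|_{L^r(\R_+,x^\beta;Y)}\lesssim\|u'\|_{L^r(\R_+,x^\beta;Y)}.
\]
\end{lemma}

\begin{lemma}[Marcinkiewicz multiplier theorem]\label{lem:marc}
Let $m\in C^\infty(\R^n)$ satisfy $|\xi^\beta\pa^\beta m(\xi)|\le1$ for all
$\beta\in\{0,1\}^n$. The Fourier multiplier with symbol $m$ is bounded on
$L^p(\R^d,|x_1|^\gamma)$ if $n=d$, and on
$L^q(\R,v_\mu;L^p(\R^d,|x_1|^\gamma))$ if $n=1+d$. The bounds are independent
of $m$.
\end{lemma}

Kurtz \cite[Theorem 3]{Ku80} proved this on $L^p$ with any $A_p$ weight over
rectangles, such as $v(t)|x_1|^\gamma$ with $v\in A_p(\R)$. The mixed-norm
version follows by extrapolation in $t$, see \cite[Theorem 3.9]{CMP11}.

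For $\sigma\in(0,1)$ and a $Y$-valued function $g$ we put
\[
D_\sigma g(t)=\Big(\int_0^\infty\Big(r^{-\sigma-1}\int_0^r
\|g(t)-g(t-t')\|_Y\dd t'\Big)^p\frac{\dd r}{r}\Big)^{1/p}.
\]

\begin{lemma}[Differences and local means]\label{lem:diff}\leavevmode
\begin{enumerate}[(i)]
\item $\|g\|_{L^q(\R,v_\mu;Y)}+\|D_\sigma g\|_{L^q(\R,v_\mu)}
\lesssim\|g\|_{F^\sigma_{q,p}(\R,v_\mu;Y)}$.
\item Let $0<s<m$ with $m$ an integer. Let $\theta\in\Cc^\infty(\R^{d-1})$ have
vanishing moments of all orders less than $m$, and put
$\theta_r=r^{1-d}\theta(\cdot/r)$. Then
\[
\int_0^1r^{-sp}\|\theta_r*g\|_{L^p}^p\frac{\dd r}{r}
\lesssim\|g\|^p_{B^s_{p,p}(\R^{d-1})}.
\]
\end{enumerate}
\end{lemma}

Part (i) is contained in \cite[Proposition 2.3]{MV14}. Part (ii) follows by
summing the bounds
$\|\theta_r*g_l\|_{L^p}\lesssim\min\{1,(2^lr)^m\}\|g_l\|_{L^p}$ for the
Littlewood--Paley pieces $g_l$ of $g$.

\subsection{Domains and localisation}\label{subsec:loc}
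Let $\kappa\in(0,1)$. A \emph{special domain of slope at most $\eps$} is a set
$\OO_h=\{x_1>h(\tilde x)\}$ with $h\in\Cc^{1,\kappa}(\R^{d-1})$ and
$\|\nabla h\|_\infty\le\eps$. We parametrise its boundary by
$\Gamma(\tilde y)=(h(\tilde y),\tilde y)$ and regard
$\nv=(1,-\nabla h)/\sqrt{1+|\nabla h|^2}$ as a function of $\tilde y$.

\begin{lemma}\label{lem:flat}
If $\eps$ is small enough, depending only on $d$, there is a
$C^1$-diffeomorphism $\Psi\colon\overline{\Rp}\to\overline{\OO_h}$, smooth in
$\Rp$ and with bi-Lipschitz constant at most $2$, such that
\begin{equation}\label{eq:normal}
\Psi(0,\cdot)=\Gamma,\qquad\pa_1\Psi(0,\cdot)=\nv.
\end{equation}
In particular, $\delta(\Psi(y))\eqsim y_1$. Both $A=D\Psi$ and
$A=(D\Psi)^{-\top}$ satisfy
\begin{align}
|\pa^\beta(A-\mathrm{Id})|&\le C_{\beta,d}\,\eps\,y_1^{-|\beta|}
&&\text{for all }\beta,\label{eq:small}\\
|\pa^\beta A|&\le C_{\beta,h}\,y_1^{\kappa-|\beta|}
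&&\text{for }\beta\ne0.\label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
For $\theta\in\Cc^\infty(\R^{d-1})$ and $y\in\R^d$ put
$T_\theta b(y)=\int b(\tilde y-y_1\zeta)\theta(\zeta)\dd\zeta$. For $y_1\neq0$
and $j\ge2$ we have
\begin{equation}\label{eq:T}
y_1\pa_jT_\theta b=T_{\pa_j\theta}b,\qquad
y_1\pa_1T_\theta b=-T_{\operatorname{div}(\zeta\theta)}b,
\end{equation}
and the new kernels have integral zero. Fix an even
$\phi\in\Cc^\infty(\R^{d-1})$ with integral one and define
\[
\Psi=T_\phi\Gamma+y_1T_\phi\nv=y+(T_\phi h)e_1+y_1T_\phi(\nv-e_1).
\]
By \eqref{eq:T}, each entry of $D\Psi-\mathrm{Id}$ is a sum of terms
$T_\theta b$, where $b$ is a component of $\nabla h$ or of $\nv-e_1$. These
functions $b$ are $\kappa$-H\"older continuous and of size $O(\eps)$. Hence
$\Psi\in C^1(\R^d)$, and iterating \eqref{eq:T} gives \eqref{eq:small} and
\eqref{eq:holder} for $D\Psi$. For small $\eps$ they pass to the inverse matrix
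by the product rule. As $\phi$ is even, $\pa_1T_\phi h=0$ at $y_1=0$, which
gives \eqref{eq:normal}.

By the contraction principle, $\Psi$ is a bi-Lipschitz bijection of $\R^d$. It
maps $\pa\Rp$ onto $\pa\OO_h$. So it maps $\Rp$ onto one side of this graph,
and by \eqref{eq:normal} that side is $\OO_h$.
\end{proof}

Now let $\OO$ be a bounded $C^{1,\kappa}$-domain and $\eps>0$. Writing the
boundary locally as a graph over its tangent planes, we cover $\pa\OO$ by balls
$B_1,\dots,B_N$ with $\OO\cap B_n=\OO_n\cap B_n$. Here $\OO_n$ is, up to a
rigid motion, a special domain of slope at most $\eps$. Let $B_0=\OO$ and let
$\OO_0$ be an open half-space containing $\overline\OO$. Choose
$\eta_n,\tilde\eta_n\in\Cc^\infty(B_n)$ such that $\sum_{n=0}^N\eta_n^2=1$ on
$\overline\OO$ and $\tilde\eta_n=1$ near $\operatorname{supp}\eta_n$. On
$\OO\cap\operatorname{supp}\tilde\eta_n$, the distances to $\pa\OO$ and to
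$\pa\OO_n$ are comparable.

\section{Weighted Sobolev spaces}\label{sec:spaces}

In this section $\OO$ is a half-space, a special domain or a bounded
$C^{1,\kappa}$-domain.

\subsection{A scale with a fixed weight}
For $0\le m\le k+2$, let $V^m=V^m(\OO)$ be the Banach space with norm
\[
\|u\|_{V^m}=\sum_{l\ge0,\ |\alpha|+l\le m}
\|\delta^{k-l}\pa^\alpha u\|_{L^p(\OO,w_\gamma)}.
\]
Derivatives map $V^{m+1}$ to $V^m$. By the product rule, multiplication by a
function $b$ with $|\pa^\beta b|\le\delta^{-|\beta|}$ for $|\beta|\le m$ is
bounded on $V^m$, uniformly in $b$.

\begin{lemma}\label{lem:V}\leavevmode
\begin{enumerate}[(i)]
\item $\Cc^\infty(\OO)$ is dense in $V^m$.
\item We have $W^{k+2,p}(\OO,w_{\gamma+kp})\hookrightarrow
W^{2,p}(\OO,w_\gamma)$ and, with equivalent norms,
\begin{align*}
V^m&=W^{m,p}(\OO,w_{\gamma+kp})\quad\text{for }m\le k,\\
V^{k+2}&=\{u\in W^{k+2,p}(\OO,w_{\gamma+kp}):u=\pa_{\nv}u=0\text{ on }\pa\OO\}.
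\end{align*}
\item If $\OO$ is bounded and $k-2\le m\le k+1$, then
$V^{m+1}\hookrightarrow V^m$ is compact. Consequently, for every $\eps>0$,
\begin{equation}\label{eq:ehrling}
\|u\|_{V^m}\le\eps\|u\|_{V^{m+1}}+C_\eps\|u\|_{V^{k-2}}.
\end{equation}
\end{enumerate}
\end{lemma}

Since $\gamma<p-1$, functions in $W^{2,p}(\OO,w_\gamma)$ are in $W^{2,1}$ on
bounded subsets of $\OO$. The boundary values of $u$ and $\nabla u$, here and
in \eqref{eq:plate}, are the usual traces of such functions.

\begin{proof}
(i) Take smooth cut-offs $\chi_r$ that vanish for $\delta<r$, equal one for
$\delta>3r$, and satisfy $|\pa^\beta\chi_r|\lesssim\delta^{-|\beta|}$. Then
$\chi_ru\to u$ in $V^m$ as $r\to0$, by dominated convergence. Now cut off at
infinity and mollify.

(ii) Apply Lemma~\ref{lem:hardy} on lines parallel to the $x_1$-axis. For
bounded $\OO$, do this for each $\eta_nu$ in its own coordinates. We obtain
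\[
\|u\|_{L^p(\OO,w_{\beta-p})}\lesssim\|u\|_{W^{1,p}(\OO,w_\beta)}
\]
if $\beta>p-1$, and also if $\beta<p-1$ and $u$ has trace zero. The first case
covers $\beta=\gamma+kp,\dots,\gamma+p$. This proves the embedding and the
first identity, and it bounds the terms with $l\le k$ in $\|u\|_{V^{k+2}}$. If
$u=\pa_{\nv}u=0$ on $\pa\OO$, then the tangential derivatives of $u$ vanish
there too, so $\nabla u$ has trace zero. The second case, with $\beta=\gamma$
and then $\beta=\gamma-p$, bounds the remaining terms $\delta^{-1}u$,
$\delta^{-1}\nabla u$ and $\delta^{-2}u$. The converse inclusion follows from
(i).

(iii) The part of $\|u\|_{V^m}$ coming from $\{\delta<r\}$ is
$O(r)\|u\|_{V^{m+1}}$, and Rellich's theorem applies away from the boundary.
Estimate \eqref{eq:ehrling} is then Ehrling's lemma.
\end{proof}

\subsection{The shifted plate operator}
We treat two settings with the same notation.
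\begin{itemize}
\item[(E)] \emph{Evolutionary:} $\lambda\ge0$, $\Lambda=\pa_t+\lambda$ and
$\VV^m=L^q(\R_+,v_\mu;V^m)$. Functions are extended by zero to $t<0$, and
$\pa_t$ is the distributional derivative on $\R$.
\item[(S)] \emph{Stationary:} $\lambda\in\mathbb C$ with $\Re\lambda\ge0$,
$\Lambda=\lambda$ and $\VV^m=V^m$.
\end{itemize}
Setting (S) serves only to reach $T=\infty$. Let $\DD_\lambda$ be the Banach
space with norm
\[
\|u\|_{\DD_\lambda}=\|u\|_{\VV^{k+2}}+\|\Lambda u\|_{\VV^k}
+\|\Lambda^2u\|_{\VV^{k-2}}.
\]
In (E), its elements satisfy $u|_{t=0}=(\pa_tu)|_{t=0}=0$. The operator
\[
L_\lambda=\Lambda^2-\rho\Lambda\Delta+\Delta^2\colon\DD_\lambda\to\VV^{k-2}
\]
is bounded uniformly in $\lambda$. Moreover,
\begin{equation}\label{eq:Lambda}
|\lambda|\,\|u\|_{\VV^{k-2}}\lesssim\|\Lambda u\|_{\VV^{k-2}},
\end{equation}
because in (E) we have $u=(\one_{\R_+}e^{-\lambda\,\cdot})*\Lambda u$.

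By \emph{test functions} we mean $\Cc^\infty(\R_+\times\OO)$ in (E) and
$\Cc^\infty(\OO)$ in (S). They are dense in $\VV^m$ and in $\DD_\lambda$. In
(E), first mollify in $t$ with kernels supported in $(r,2r)$ and cut off for
large $t$. Then proceed as in Lemma~\ref{lem:V}(i).

\section{The plate operator on the half-space}\label{sec:half}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:half}
Let $\OO=\Rp$ and $|\lambda|\ge1$. In both settings,
$L_\lambda\colon\DD_\lambda\to\VV^{k-2}$ is an isomorphism, and its inverse is
bounded uniformly in $\lambda$.
\end{theorem}

\subsection{Factorisation}
Let $z$ be the symbol of $\Lambda$, so $z=\lambda+\ii\tau$ in (E) and
$z=\lambda$ in (S). Then $\Re z\ge0$ and $|z|\ge1$. The roots $c_1,c_2$ of
$c^2-\rho c+1$ have positive real part, and
$L_\lambda=(c_1\Lambda-\Delta)(c_2\Lambda-\Delta)$. Let $a_j$ denote both the
symbol $(c_jz+|\tilde\xi|^2)^{1/2}$ and its Fourier multiplier. Since
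$c_j\Lambda-\Delta=a_j^2-\pa_1^2$, we have
\[
L_\lambda=P_-P_+,\qquad P_\pm=(a_1\pm\pa_1)(a_2\pm\pa_1).
\]
As $|\arg(c_jz)|$ stays away from $\pi$,
\begin{equation}\label{eq:symbol}
\Re a_j\eqsim|a_j|\eqsim|z|^{1/2}+|\tilde\xi|,\qquad
|a_j\pm\ii\xi_1|\eqsim|z|^{1/2}+|\xi|.
\end{equation}
So each $a_j\pm\pa_1$ is invertible on Schwartz functions and on tempered
distributions on the whole space.

Let $E=L^q(\R,v_\mu;L^p(\R^d,|x_1|^\gamma))$ in (E) and
$E=L^p(\R^d,|x_1|^\gamma)$ in (S). For $s\in\mathbb Z$ put
$H^s=(1-\Delta)^{-s/2}E$. By Lemma~\ref{lem:marc}, $\pa_j$ maps $H^{s+1}$ to
$H^s$, and $\|u\|_{H^s}\eqsim\sum_{|\alpha|\le s}\|\pa^\alpha u\|_E$ for
$s\ge0$. Let $Z^s$ be the space of tempered distributions with
\[
\|u\|_{Z^s}=\sum_{l=0}^k\|x_1^lu\|_{H^{s+l}}<\infty.
\]

\begin{lemma}\label{lem:R}
Let $R=(a_j\pm\pa_1)^{-1}$.
\begin{enumerate}[(i)]
\item $R$ preserves supports in $\{\pm x_1\ge0\}$. In \textup{(E)}, it also
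maps $L^2$-functions supported in $\{t\ge0\}$ to such functions.
\item $\|Ru\|_{Z^{s+1}}+\|\Lambda^{1/2}Ru\|_{Z^s}\lesssim\|u\|_{Z^s}$ for every
$s\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After Fourier transformation in the other variables, $R$ is convolution in
$x_1$ with $\one_{\{\pm x_1>0\}}e^{-a_j|x_1|}$. The second claim follows from
the Paley--Wiener theorem, as the symbol is bounded and holomorphic for
$\Re z\ge\lambda$.

(ii) The symbols $(1+|\xi|^2)^{1/2}/(a_j\pm\ii\xi_1)$ and
$z^{1/2}/(a_j\pm\ii\xi_1)$ are bounded by \eqref{eq:symbol}. They remain
bounded, and are holomorphic, when each of $z,\xi_1,\dots,\xi_d$ is multiplied
by a complex number in a small fixed disc around $1$. Cauchy's estimates and
$|\tau|\le|z|$ therefore give the hypothesis of Lemma~\ref{lem:marc}, up to a
constant. Hence $R\colon H^s\to H^{s+1}$ and $\Lambda^{1/2}R\colon H^s\to H^s$
are bounded uniformly in $\lambda$.

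Differentiating the symbol in $\xi_1$ gives $x_1R=Rx_1\pm R^2$. So $x_1^lRu$ is
a linear combination of the terms $R^{i+1}(x_1^{l-i}u)$ with $0\le i\le l$, and
$x_1^{l-i}u\in H^{s+l-i}$. Since $\Lambda^{1/2}$ commutes with $x_1$, both
estimates follow.
\end{proof}

\subsection{The solution formula}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Write $\one_+=\one_{\{x_1>0\}}$. For a test function $f$, define
\[
g=P_-^{-1}f,\qquad Sf=u=P_+^{-1}(\one_+g).
\]
Then $g$ is a Schwartz function. By Lemma~\ref{lem:R}(i), $u$ vanishes for
$x_1<0$, and in (E) also for $t<0$.

\emph{Step 1: extension of $f$.} Suppressing the other variables, put
\[
F_0=\one_+\int_{x_1}^\infty(r-x_1)f(r)\dd r,\qquad
F_1=-\one_+\int_{x_1}^\infty rf(r)\dd r,\qquad \tilde f=\pa_1^2F_0.
\]
Lemma~\ref{lem:hardy} with $\beta=\gamma+p$ and $\beta=\gamma+2p$ gives
$\|F_0\|_E+\|F_1\|_E\lesssim\|x_1^2f\|_E$. The difference $\tilde f-f$ involves
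only the Dirac mass at $x_1=0$ and its first derivative, and
\[
x_1\tilde f=\pa_1(x_1\pa_1F_0-F_0)=\pa_1F_1,\qquad
x_1^l\tilde f=x_1^lf\quad(l\ge2).
\]
For $2\le l\le k$, the product rule gives
$\|x_1^lf\|_{H^{l-2}}\lesssim\|f\|_{\VV^{k-2}}$. Altogether,
$\|\tilde f\|_{Z^{-2}}\lesssim\|f\|_{\VV^{k-2}}$.

\emph{Step 2: the estimate.} By Lemma~\ref{lem:R}(i), $g=P_-^{-1}\tilde f$ on
$\{x_1>0\}$. As $x_1^lg$ vanishes to order $l$ at $x_1=0$, we have
$\pa^\alpha(x_1^l\one_+g)=\one_+\pa^\alpha(x_1^lg)$ for $|\alpha|\le l$. Thus
Lemma~\ref{lem:R}(ii) yields
\[
\|u\|_{Z^2}+\|\Lambda u\|_{Z^0}\lesssim\|\one_+g\|_{Z^0}
\lesssim\|P_-^{-1}\tilde f\|_{Z^0}\lesssim\|\tilde f\|_{Z^{-2}}
\lesssim\|f\|_{\VV^{k-2}}.
\]
Each $x_1^k\pa^\alpha u$ is a linear combination of the terms
$\pa^{\alpha-ie_1}(x_1^{k-i}u)$ with $0\le i\le\min\{k,\alpha_1\}$. So the
left-hand side bounds $\|x_1^k\pa^\alpha u\|_E$ for $|\alpha|\le k+2$ and
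$\|x_1^k\pa^\alpha\Lambda u\|_E$ for $|\alpha|\le k$. Since $u\in H^2$ vanishes
for $x_1<0$, the traces of $u$ and $\pa_1u$ are zero. By Lemma~\ref{lem:V}(ii),
\[
\|u\|_{\VV^{k+2}}+\|\Lambda u\|_{\VV^k}\lesssim\|f\|_{\VV^{k-2}}.
\]

\emph{Step 3: $S$ is the inverse.} The operator $P_-$ is local in $x_1$, so on
$\{x_1>0\}$ we have $L_\lambda u=P_-(\one_+g)=P_-g=f$. This equation bounds
$\Lambda^2u$ in $\VV^{k-2}$. By density, $S$ extends to a uniformly bounded
right inverse $\VV^{k-2}\to\DD_\lambda$ of $L_\lambda$. If $\varphi$ is a test
function, then $P_-^{-1}L_\lambda\varphi=P_+\varphi$ is supported in
$\{x_1>0\}$. Hence $SL_\lambda\varphi=\varphi$, and by density $S$ is also a
left inverse.
\end{proof}

\section{The plate operator on domains}\label{sec:dom}

No relation between $\kappa$ and $\gamma$ is needed in this section.

\begin{theorem}\label{thm:dom}
Let $\OO$ be a bounded $C^{1,\kappa}$-domain.
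\begin{enumerate}[(i)]
\item There is a $\lambda_0\ge1$ such that, in both settings,
$L_\lambda\colon\DD_\lambda\to\VV^{k-2}$ is an isomorphism for
$|\lambda|\ge\lambda_0$, with inverse bounded uniformly in $\lambda$.
\item In \textup{(S)}, $L_\lambda$ is an isomorphism whenever $\Re\lambda\ge0$.
\item In \textup{(E)}, $L_0\colon\DD_0\to\VV^{k-2}$ has a bounded right
inverse.
\end{enumerate}
\end{theorem}

\subsection{Perturbation and localisation}

\begin{proof}[Proof of Theorem~\ref{thm:dom}\textup{(i)}]
\emph{Step 1: special domains.} Let $\OO_h$ have slope at most $\eps$ and take
$\Psi$ from Lemma~\ref{lem:flat}. By \eqref{eq:small} and the chain rule,
$u\mapsto u\circ\Psi$ is an isomorphism from $V^m(\OO_h)$ onto $V^m(\Rp)$. It
turns $\nabla$ into $A\nabla$, where $A=(D\Psi)^{-\top}$. Multiplication by
$A-\mathrm{Id}$ has norm $O(\eps)$ on each $V^m(\Rp)$. So the transformed
operator differs from $L_\lambda$ by an operator $\DD_\lambda\to\VV^{k-2}$ of
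norm $O(\eps)$, uniformly in $\lambda$. For small $\eps$, a Neumann series
extends Theorem~\ref{thm:half} to $\OO_h$.

\emph{Step 2: patching.} Take the cover from Section~\ref{subsec:loc} for this
$\eps$. The operator $L_\lambda$ is invariant under rigid motions, so it has a
uniformly bounded inverse $S_n$ on each $\OO_n$ for $|\lambda|\ge1$. The
operator $Q=\sum_{n=0}^N\eta_nS_n\eta_n$ is uniformly bounded and satisfies
\[
L_\lambda Q=\mathrm{Id}+\sum_n[L_\lambda,\eta_n]\tilde\eta_nS_n\eta_n,\qquad
QL_\lambda=\mathrm{Id}-\sum_n\eta_nS_n[L_\lambda,\eta_n].
\]
Here $[L_\lambda,\eta_n]=[\Delta^2,\eta_n]-\rho\Lambda[\Delta,\eta_n]$. By
\eqref{eq:ehrling} and \eqref{eq:Lambda}, for every $\eps'>0$,
\[
\|[L_\lambda,\eta_n]u\|_{\VV^{k-2}}
\lesssim\|u\|_{\VV^{k+1}}+\|\Lambda u\|_{\VV^{k-1}}
\lesssim(\eps'+C_{\eps'}|\lambda|^{-1})\|u\|_{\DD_\lambda}.
\]
For large $|\lambda|$, both $L_\lambda Q$ and $QL_\lambda$ are therefore within
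distance $\frac12$ of the identity.
\end{proof}

\subsection{The unshifted operator}

\begin{proof}[Proof of Theorem~\ref{thm:dom}\textup{(ii)}]
By Lemma~\ref{lem:V}(iii), $L_\lambda-L_{\lambda_0}\colon V^{k+2}\to V^{k-2}$
is compact. So $L_\lambda$ is Fredholm of index zero, for every admissible pair
$(p,\gamma)$. Choose $p_0$ so large that
$L^{p_0}(\OO)\hookrightarrow L^2(\OO)\cap L^p(\OO,w_\gamma)$, which is possible
by H\"older's inequality because $\gamma>-1$. Let $V^m_*$ be the spaces
belonging to the pair $(p_0,0)$. By Lemma~\ref{lem:V}(i),
$V^{k+2}_*\subseteq W^{2,2}_0(\OO)\cap V^{k+2}$.

If $u\in V_*^{k+2}$ and $L_\lambda u=0$, then testing with $\bar u$ gives
\[
\lambda^2\|u\|_{L^2}^2+\rho\lambda\|\nabla u\|_{L^2}^2+\|\Delta u\|_{L^2}^2=0.
\]
For $\lambda=0$ we get $\Delta u=0$. For $\lambda\ne0$, multiplying by
$\bar\lambda$ and taking real parts gives $\nabla u=0$. In both cases $u=0$.
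Thus $L_\lambda$ is injective on $V^{k+2}_*$, and so maps it onto $V_*^{k-2}$.
Consequently, $L_\lambda(V^{k+2})$ contains $\Cc^\infty(\OO)$. Being closed, it
equals $V^{k-2}$. As the index is zero, $L_\lambda$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}\textup{(iii)}]
For $\Re z\ge0$ let $S(z)=(z^2-\rho z\Delta+\Delta^2)^{-1}$ be the stationary
inverse, which is holomorphic in $z$. By (i), (ii) and continuity,
\[
\|S(z)\|_{V^{k-2}\to V^{k+2-2j}}\lesssim(1+|z|)^{-j},\qquad j=0,1,2.
\]
Hence $J(z)=(2z-\rho\Delta)S(z)$ is uniformly bounded on $V^{k-2}$. Since
$S'=-SJ$ and $J'=2S-J^2$, every derivative of $S$ satisfies the same bounds as
$S$.

For a test function $f$, define $u$ by
$\hat u(\tau)=S(\ii\tau)\hat f(\tau)$. Then $u$ is a $V^{k+2}$-valued Schwartz
function with $L_0u=f$. Shifting the line of integration in the inversion
formula to $\Re z\to\infty$ shows that $u(t)=0$ for $t<0$. So $u\in\DD_0$.
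Furthermore, $u=K*f$, where $K$ is the inverse Fourier transform of
$S(\ii\,\cdot)$. Two integrations by parts give
$\|K(t)\|_{V^{k-2}\to V^{k-2}}\lesssim(1+t^2)^{-1}$, and therefore
\begin{equation}\label{eq:low}
\|u\|_{\VV^{k-2}}\lesssim\|f\|_{\VV^{k-2}}.
\end{equation}
The norms of $\DD_0$ and $\DD_{\lambda_0}$ are equivalent, so (i) yields
\[
\|u\|_{\DD_0}\lesssim\|L_{\lambda_0}u\|_{\VV^{k-2}}
\lesssim\|f\|_{\VV^{k-2}}+\|u\|_{\VV^k}+\|\pa_tu\|_{\VV^{k-2}}.
\]
The last two terms are at most
$\eps\|u\|_{\DD_0}+C_\eps\|u\|_{\VV^{k-2}}$. For the first, use
\eqref{eq:ehrling}. For the second, apply \eqref{eq:Lambda} to
$(\pa_t-\lambda)u$, which gives
$\|\pa_tu\|\lesssim\lambda^{-1}\|\pa_t^2u\|+\lambda\|u\|$ in $\VV^{k-2}$ for
all $\lambda>0$. Absorbing and using \eqref{eq:low}, we find
$\|u\|_{\DD_0}\lesssim\|f\|_{\VV^{k-2}}$. The map $f\mapsto u$ extends by
density.
\end{proof}

\section{Maximal regularity}\label{sec:MR}

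From now on we work in setting (E). Let $I=(0,T)$ and
\begin{align*}
\FF&=L^q(I,v_\mu;W^{k-2,p}(\OO,w_{\gamma+kp})),\\
\UU&=W^{2,q}(I,v_\mu;W^{k-2,p}(\OO,w_{\gamma+kp}))\cap
L^q(I,v_\mu;W^{k+2,p}(\OO,w_{\gamma+kp})).
\end{align*}

\subsection{Homogeneous boundary conditions}

\begin{theorem}\label{thm:hom}
Let $\OO=\Rp$ and $T<\infty$, or let $\OO$ be a bounded $C^{1,\kappa}$-domain
and $T\le\infty$. For $f\in\FF$ and $g_0=g_1=0$, problem \eqref{eq:plate} has
exactly one solution $u\in\UU$, and $\|u\|_\UU\le C\|f\|_\FF$. For bounded
$\OO$, the constant $C$ is independent of $T$.
\end{theorem}

\begin{proof}
\emph{Existence.} Extend $f$ by zero, so that $f\in\VV^{k-2}$ by
Lemma~\ref{lem:V}(ii). For bounded $\OO$, apply Theorem~\ref{thm:dom}(iii) and
restrict to $I$. On the half-space, the identity
$L_\lambda e^{-\lambda t}=e^{-\lambda t}L_0$ shows that
$u=e^tL_1^{-1}(e^{-t}f)$ is a solution.

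\emph{Uniqueness.} Let $u\in\UU$ solve \eqref{eq:plate} with zero data, and
extend it by zero to $t<0$. By Lemma~\ref{lem:V}(ii), $u$ takes values in
$V^{k+2}$. Its primitive $U(t)=\int_0^tu(t')\dd t'$ satisfies $L_0U=0$ for
$t<T$. Let $t_0\in I$, and let $\chi$ be a smooth function of $t$ that equals
one for $t\le t_0$ and vanishes beyond some $t_1<T$. Then $\chi U\in\DD_0$, and
$L_0(\chi U)$ vanishes for $t<t_0$. Theorems~\ref{thm:half}
and~\ref{thm:dom}(i) give, for all large $\lambda$,
\[
\|e^{-\lambda(t-t_0)}\chi U\|_{\VV^{k+2}}
\lesssim\|e^{-\lambda(t-t_0)}L_0(\chi U)\|_{\VV^{k-2}}
\le\|L_0(\chi U)\|_{\VV^{k-2}}.
\]
Letting $\lambda\to\infty$ forces $U=0$ on $(0,t_0)$. Hence $u=0$.
\end{proof}

\subsection{Inhomogeneous boundary conditions}
For $j\in\{0,1\}$ let $s_j=2-j-\frac{\gamma+1}{p}\in(1-j,2-j)$, and let $\GG_j$
be the space of all
\[
g\in F^{s_j/2}_{q,p}(I,v_\mu;L^p(\pa\OO))\cap
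L^q(I,v_\mu;B^{s_j}_{p,p}(\pa\OO))
\quad\text{with }g|_{t=0}=0\text{ if }\tfrac{s_j}2>\tfrac{\mu+1}q.
\]
The $F$-space on $I$ consists of restrictions from $\R$ and carries the
quotient norm. For bounded $\OO$, the space $B^s_{p,p}(\pa\OO)$ is normed by
$\sum_{n\ge1}\|(\eta_n^2g)\circ\Gamma_n\|_{B^s_{p,p}(\R^{d-1})}$, where
$\Gamma_n$ parametrises $\pa\OO_n$. As usual, the choice of the cover does not
matter for $0<s<1+\kappa$.

\begin{theorem}[{\cite[Theorem 6.3]{DR26}}]\label{thm:main}
Let $p,q\in(1,\infty)$, $\gamma\in(-1,p-1)$, $\mu\in(-1,q-1)$, $\rho>0$ and let
$k\ge2$ be an integer. Assume that $\frac{s_j}2\ne\frac{\mu+1}q$ for
$j\in\{0,1\}$, and that one of the following holds:
\begin{enumerate}[(i)]
\item $\OO=\Rp$ and $T\in(0,\infty)$;
\item $\OO$ is a bounded $C^{1,\kappa}$-domain with $\kappa\in(0,1)$ and
$\gamma>(1-\kappa)p-1$, and $T\in(0,\infty]$.
\end{enumerate}
Then for all $f\in\FF$, $g_0\in\GG_0$ and $g_1\in\GG_1$, problem
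\eqref{eq:plate} has exactly one solution $u\in\UU$, and
\[
\|u\|_\UU\le C\big(\|f\|_\FF+\|g_0\|_{\GG_0}+\|g_1\|_{\GG_1}\big).
\]
In case \textup{(ii)}, the constant $C$ is independent of $T$.
\end{theorem}

It remains to extend the boundary data into $\OO$. We first extend them to
negative times, which is the only place where the two exceptional exponents
matter.

\begin{lemma}\label{lem:zero}
Let $\sigma\in(0,1)$ with $\sigma\ne\frac{\mu+1}q$. Let
$g\in F^\sigma_{q,p}(I,v_\mu;Y)$, with $g|_{t=0}=0$ if $\sigma>\frac{\mu+1}q$.
If $g$ is extended by zero to $t<0$, then
$\|D_\sigma g\|_{L^q(I,v_\mu)}\lesssim\|g\|_{F^\sigma_{q,p}(I,v_\mu;Y)}$.
\end{lemma}

\begin{proof}
Let $\bar g\in F^\sigma_{q,p}(\R,v_\mu;Y)$ be an extension of $g|_I$ with at
most twice the norm. Splitting the integral defining $D_\sigma g(t)$ at $r=t$
gives
\[
D_\sigma g(t)\lesssim D_\sigma\bar g(t)+t^{-\sigma}\|\bar g(t)\|_Y,
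\qquad t\in I.
\]
By Lemma~\ref{lem:diff}(i), only the last term needs an estimate. The mean
$m(t)=t^{-1}\int_0^t\bar g(t')\dd t'$ satisfies
\[
t\|m'(t)\|_Y=\|\bar g(t)-m(t)\|_Y\lesssim t^\sigma D_\sigma\bar g(t),
\]
as one sees from the range $t<r<2t$ in $D_\sigma\bar g(t)$.
Lemma~\ref{lem:hardy} with exponent $q$ and $\beta=\mu+(1-\sigma)q$ now gives
\[
\|t^{-\sigma}(\bar g-c)\|_{L^q(\R_+,v_\mu;Y)}
\lesssim\|D_\sigma\bar g\|_{L^q(\R,v_\mu)}.
\]
If $\sigma<\frac{\mu+1}q$, then $c=m(\infty)$, which is zero by H\"older's
inequality. Otherwise $c=m(0+)=m(1)-\int_0^1m'$. This depends continuously on
$\bar g$ and equals $\bar g(0)$ on the dense set of Schwartz functions. So it
is the trace at $t=0$, and again $c=0$.
\end{proof}

\begin{proposition}\label{prop:ext}
Under the assumptions of Theorem~\ref{thm:main}, there is a function $G$ with
$G|_{t=0}=(\pa_tG)|_{t=0}=0$, with $G=g_0$ and $\pa_{\nv}G=g_1$ on
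$I\times\pa\OO$, and with
\begin{equation}\label{eq:ext}
\sum_{i=0}^2\|\pa_t^iG\|_{L^q(I,v_\mu;W^{k+2-2i,p}(\OO,w_{\gamma+kp}))}
\lesssim\|g_0\|_{\GG_0}+\|g_1\|_{\GG_1}.
\end{equation}
\end{proposition}

\begin{proof}
By linearity we may assume that only one datum $g=g_j$ is nonzero. Let
$\|\cdot\|$ denote the norm of $L^q(I,v_\mu;L^p(\Rp,w_\gamma))$.

\emph{Step 1: the extension on the half-space.} Extend $g$ by zero to $t<0$.
For $\Theta\in\Cc^\infty((0,1)\times\R^{d-1})$ and $t<T$ put
\[
K_\Theta g(t,y)=\iint\Theta(t',\zeta)\,
g(t-y_1^2t',\tilde y-y_1\zeta)\dd\zeta\dd t'.
\]
Fix a kernel $\Phi$ that is even in $\zeta$ and has integral one. Fix a smooth
$\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Define
\[
G=\chi(y_1)\,y_1^jK_\Phi g.
\]
This function is smooth for $y_1>0$ and $t<T$, and it vanishes for $t\le0$. So
its initial values are zero.

Write $\nu=2i+|\alpha|$. As in \eqref{eq:T},
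\begin{equation}\label{eq:K}
\pa_t^i\pa^\alpha(y_1^jK_\Phi g)=y_1^{j-\nu}K_\Theta g
\end{equation}
for a kernel $\Theta$ that does not depend on $g$. Insert here, in place of
$g$, a time-independent polynomial of degree at most $1-j$. It is reproduced by
$K_\Phi$, so the left-hand side vanishes if $\nu\ge2$. Hence, for $\nu\ge2$,
the function $\theta=\int\Theta(t',\cdot)\dd t'$ has vanishing moments of all
orders less than $2-j$. For any kernel with this property, we combine
\[
\|K_\Theta g(t,r,\cdot)\|_{L^p}\lesssim\|\theta_r*g(t)\|_{L^p}
+r^{-2}\int_0^{r^2}\|g(t-t')-g(t)\|_{L^p}\dd t'
\]
with Lemma~\ref{lem:diff}(ii) to obtain
\begin{equation}\label{eq:key}
\Big(\int_0^1r^{-s_jp}\|K_\Theta g(t,r,\cdot)\|^p_{L^p}\frac{\dd r}r\Big)^{1/p}
\lesssim\|g(t)\|_{B^{s_j}_{p,p}}+D_{s_j/2}\,g(t).
\end{equation}
Note that $(j-2)p+\gamma+1=-s_jp$. The terms with derivatives of $\chi$ live on
$\frac12\le y_1\le1$, where their $L^p$-norms are bounded by
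$\mathcal M(\|g\|_{L^p})(t)$. Thus \eqref{eq:K}, \eqref{eq:key} and
Lemma~\ref{lem:zero} give
\begin{equation}\label{eq:high}
\|y_1^{\nu-2}\pa_t^i\pa^\alpha G\|\lesssim\|g\|_{\GG_j},\qquad\nu\ge2.
\end{equation}
Put $\kappa=1$ in case (i). In both cases $\gamma+\kappa p>p-1$. Since $G$
vanishes for $y_1\ge1$, Lemma~\ref{lem:hardy} gives
\begin{equation}\label{eq:lowG}
\|G\|\lesssim\|y_1^{\kappa-1}\nabla G\|\lesssim\|y_1^\kappa\nabla^2G\|
\lesssim\|g\|_{\GG_j}.
\end{equation}
As $y_1^k\le y_1^{\max\{\nu-2,0\}}$ for $y_1\le1$ and $\nu\le k+2$, this proves
\eqref{eq:ext} on $\Rp$.

\emph{Step 2: boundary values.} For almost every $t$ we have
$G(t)\in W^{2,p}(\Rp,w_\gamma)$, so the traces of $G(t)$ and $\pa_1G(t)$ are
their $L^p$-limits as $y_1\to0$. At every Lebesgue point $t$ of $g$, and for
every kernel $\Theta$, we have
$K_\Theta g(t,y_1,\cdot)\to(\iint\Theta)\,g(t)$ in $L^p$.

Let $j=1$. Then $G\to0$. For small $y_1$ we have $\pa_1G=K_\Theta g$, and
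inserting the constant $1$ in \eqref{eq:K} shows $\iint\Theta=1$. So
$\pa_1G\to g$.

Let $j=0$. Then $G\to g$. For small $y_1$ we have
$\pa_1G=y_1^{-1}K_\Theta g$, and $K_\Theta$ annihilates affine functions of
$\tilde y$ because $K_\Phi$ reproduces them. So \eqref{eq:key} holds for this
kernel too. Since $s_0>1$, the limit of $\pa_1G$ must be zero.

\emph{Step 3: bounded domains.} Take the cover from Section~\ref{subsec:loc}
and the maps $\Psi_n$ from Lemma~\ref{lem:flat}. Let $G_n$ be the extension of
$(\eta_n^2g)\circ\Gamma_n$ from Step~1, and put
\[
G=\sum_{n=1}^N\tilde\eta_n\cdot(G_n\circ\Psi_n^{-1}).
\]
For $\alpha\ne0$, the chain rule gives
\[
\big(\pa^\alpha(G_n\circ\Psi_n^{-1})\big)\circ\Psi_n
=\sum_{1\le|\beta|\le|\alpha|}b_\beta\,\pa^\beta G_n,
\]
where $b_\beta$ is a sum of products of derivatives of entries of
$(D\Psi_n)^{-\top}$, of total order $|\alpha|-|\beta|$. By \eqref{eq:small},
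$|b_\beta|\lesssim y_1^{|\beta|-|\alpha|}$. If $|\beta|<|\alpha|$, then
\eqref{eq:holder} gives an additional factor $y_1^\kappa$.

Now apply $y_1^{\nu-2}\pa_t^i$, where $\nu=2i+|\alpha|\ge2$. The terms with
$2i+|\beta|\ge2$ are bounded by \eqref{eq:high}. The other terms have $i=0$ and
$|\beta|=1<|\alpha|$. They are $O(y_1^{\kappa-1}|\nabla G_n|)$ and are bounded
by \eqref{eq:lowG}. The cases $\alpha=0$ and $\nu=1$ follow directly from
\eqref{eq:high} and \eqref{eq:lowG}. This proves \eqref{eq:ext} as in Step~1.

By \eqref{eq:normal} and Step~2, the function $G_n\circ\Psi_n^{-1}$ has
boundary value $\eta_n^2g_0$ and normal derivative $\eta_n^2g_1$.
Multiplication by $\tilde\eta_n$ changes neither, because $\tilde\eta_n=1$ near
$\operatorname{supp}\eta_n$. Summing over $n$ gives $G=g_0$ and
$\pa_{\nv}G=g_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G$ from Proposition~\ref{prop:ext}. By \eqref{eq:ext},
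\[
\|G\|_\UU+\|L_0G\|_\FF\lesssim\|g_0\|_{\GG_0}+\|g_1\|_{\GG_1},
\]
with a constant independent of $T$. A function $u\in\UU$ solves
\eqref{eq:plate} if and only if $u-G$ solves it with right-hand side $f-L_0G$
and zero boundary data. Theorem~\ref{thm:hom} now gives existence, uniqueness
and the estimate.
\end{proof}

Theorem~\ref{thm:intro} is case (ii) with $\mu=0$ and $T=\infty$.

\begin{thebibliography}{99}

\bibitem{CT89} S.P. Chen and R. Triggiani.
Proof of extensions of two conjectures on structural damping for elastic
systems. \emph{Pacific J. Math.}, 136(1):15--55, 1989.

\bibitem{CMP11} D. Cruz-Uribe, J.M. Martell, and C. P\'erez.
\emph{Weights, extrapolation and the theory of Rubio de Francia}.
Birkh\"auser, Basel, 2011.

\bibitem{DHP07} R. Denk, M. Hieber, and J. Pr\"uss.
Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with
inhomogeneous data. \emph{Math. Z.}, 257(1):193--224, 2007.

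\bibitem{DR25} R. Denk and F.B. Roodenburg.
Trace theory for parabolic boundary value problems with rough boundary
conditions. arXiv:2512.15382, 2025.

\bibitem{DR26} R. Denk and F.B. Roodenburg.
Higher-order regularity for a structurally damped plate equation on rough
domains. arXiv:2602.24103, 2026.

\bibitem{DS15} R. Denk and R. Schnaubelt.
A structurally damped plate equation with Dirichlet--Neumann boundary
conditions. \emph{J. Differ. Equ.}, 259(4):1323--1353, 2015.

\bibitem{Es81} G.I. Eskin.
\emph{Boundary value problems for elliptic pseudodifferential equations}.
American Mathematical Society, Providence, RI, 1981.

\bibitem{Ga57} E. Gagliardo.
Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di
funzioni in $n$ variabili. \emph{Rend. Sem. Mat. Univ. Padova}, 27:284--305,
1957.

\bibitem{Gri63} P. Grisvard.
Espaces interm\'ediaires entre espaces de Sobolev avec poids.
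\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17:255--296, 1963.

\bibitem{Gru15} G. Grubb.
Fractional Laplacians on domains, a development of H\"ormander's theory of
$\mu$-transmission pseudodifferential operators. \emph{Adv. Math.},
268:478--528, 2015.

\bibitem{KK04} K.-H. Kim and N.V. Krylov.
On the Sobolev space theory of parabolic and elliptic equations in $C^1$
domains. \emph{SIAM J. Math. Anal.}, 36(2):618--642, 2004.

\bibitem{Kr99} N.V. Krylov.
Weighted Sobolev spaces and Laplace's equation and the heat equations in a half
space. \emph{Comm. Partial Differential Equations}, 24(9--10):1611--1653, 1999.

\bibitem{Ku85} A. Kufner.
\emph{Weighted Sobolev spaces}. John Wiley \& Sons, 1985.

\bibitem{Ku80} D.S. Kurtz.
Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces.
\emph{Trans. Amer. Math. Soc.}, 259(1):235--254, 1980.

\bibitem{LLRV24} N. Lindemulder, E. Lorist, F.B. Roodenburg, and M.C. Veraar.
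Functional calculus on weighted Sobolev spaces for the Laplacian on the
half-space. \emph{J. Funct. Anal.}, 289(8):110985, 2025.

\bibitem{LLRV25} N. Lindemulder, E. Lorist, F.B. Roodenburg, and M.C. Veraar.
Functional calculus on weighted Sobolev spaces for the Laplacian on rough
domains. \emph{J. Differ. Equ.}, 454:113884, 2026.

\bibitem{LV20} N. Lindemulder and M.C. Veraar.
The heat equation with rough boundary conditions and holomorphic functional
calculus. \emph{J. Differ. Equ.}, 269(7):5832--5899, 2020.

\bibitem{MV14} M. Meyries and M.C. Veraar.
Traces and embeddings of anisotropic function spaces. \emph{Math. Ann.},
360(3--4):571--606, 2014.

\bibitem{Us61} S.V. Uspenskii.
Imbedding theorems for classes with weights. \emph{Trudy Mat. Inst. Steklov.},
60:282--303, 1961.

\bibitem{We02} P. Weidemaier.
Maximal regularity for parabolic equations with inhomogeneous boundary
conditions in Sobolev spaces with mixed $L_p$-norm.
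\emph{Electron. Res. Announc. Amer. Math. Soc.}, 8:47--51, 2002.

\end{thebibliography}
\end{document}
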